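\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{Comparing expected characteristic polynomials with their free models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the roots of an expected characteristic polynomial are dominated by the associated free model, for every test function with non-negative fourth derivative. The result holds in every dimension, for a class of random matrices whose polynomials include all weighted matching polynomials and, up to a change of variable, all mixed characteristic polynomials.

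Hein\"avaara conjectured comparisons of this kind for finite free convolution and for the $c$-convolution. We do not settle these conjectures in full. We prove both up to errors of relative order $d^{-1/3}$ and $c^{-1/3}$, prove the first exactly when one summand has rank one, and show that their two-dimensional forms are false.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Comparing roots with free models}

The method of interlacing families \cite{MSS15a,MSS15b} controls a random matrix through the largest root of its expected characteristic polynomial. In the main examples, the resulting bound is the spectral edge of an operator from free probability. One would like to know how much of the whole root distribution the free operator controls.

For a real-rooted polynomial $P$, let $\mu_P$ be the uniform probability measure on its roots. For compactly supported probability measures, write $\rho_1\prec_4\rho_2$ if $\int f\,d\rho_1\le\int f\,d\rho_2$ for all $f\in C^4(\R)$ with $f^{(4)}\ge0$. This order compares all absolute moments of real order $p\ge3$, about every point, and it compares the convex hulls of the supports.

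Hein\"avaara \cite{Hei26} proved that $\mu\boxplus\nu\prec_4\mu*\nu$. His motivation was a question about the even moments of the finite free convolution $\boxplus_d$ of \cite{MSS22}, and he made two conjectures.
\begin{enumerate}
\item[(A)] If $p$ and $q$ are real-rooted of degree $d$, then $\mu_{p\boxplus_dq}\prec_4\mu_p\boxplus\mu_q$.
\item[(B)] The $c$-convolution $\mu\oplus_c\nu$ of \cite{MP22,BCG22}, which runs from $\mu*\nu$ at $c=0$ to $\mu\boxplus\nu$ at $c=\infty$, decreases in $c$ for the order $\prec_4$.
\end{enumerate}
Since then, Soong \cite{Soo26} has shown that free convolution preserves $\prec_4$. Kumar and Meka \cite{KM26} obtained Hein\"avaara's theorem from a trace inequality for pairs of matrices. Mergny \cite{Mer26} showed that $\mu\oplus_c\nu$ is a probability measure. Kunisky, Spielman and Yu \cite{KSY26} proved that $(p\boxplus_dq)^2\ge p^2\boxplus_{2d}q^2$ on the real line. None of these results bounds the roots of an expected characteristic polynomial by a free model in the order $\prec_4$.

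\subsection{The comparison theorem}

Our main result is such a bound. Consider an $n\times n$ random Hermitian matrix
\begin{equation}\label{model}
X=\begin{pmatrix}A&V\\V^*&W\end{pmatrix},\qquad n=r+m.
\end{equation}
Here $A$ is an arbitrary deterministic $r\times r$ Hermitian matrix. The columns $v_1,\dots,v_m$ of $V$ are centered, with arbitrary covariances $A_i=\E v_iv_i^*$. The matrix $W$ has a deterministic diagonal $b_1,\dots,b_m$, and centered off-diagonal entries with arbitrary variances $S_{ij}=\E|W_{ij}|^2$; we put $S_{ii}=0$. The $v_i$ and the $W_{ij}$, $i<j$, are jointly independent.

The \emph{free model} of $X$ is the operator-valued semicircular element with the same mean and covariance \cite{HRS07,BBvH23}. Its spectral distribution $\rho_X$ has Cauchy transform $\frac1n(\tr\mathbf G+\sum_ig_i)$, where
\begin{equation}\label{dyson}
\mathbf G=\Big(z-A-\sum_ig_iA_i\Big)^{-1},\qquad \frac1{g_i}=z-b_i-\tr(A_i\mathbf G)-\sum_jS_{ij}g_j,
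\end{equation}
and $\mathbf G$ and the $g_i$ vanish at $z=\infty$.

\begin{thm}\label{main}
For every $X$ as in \eqref{model}, the polynomial $P(z)=\E\det(z-X)$ is real-rooted, and
\begin{equation}\label{mainineq}
\frac1n\sum_{x:\,P(x)=0}f(x)\le\int f\,d\rho_X\qquad\text{for all $f\in C^4(\R)$ with $f^{(4)}\ge0$.}
\end{equation}
Conversely, if $f\in C^4(\R)$ satisfies this inequality for every such $X$, then $f^{(4)}\ge0$.
\end{thm}

This is the comparison predicted by (A), for the two other basic families of the method of interlacing families.

If $r=0$, then $P$ is the \emph{matching polynomial} of the graph with edge weights $S_{ij}$ and vertex weights $b_i$. For $b=0$, the bound on the largest root goes back to Heilmann and Lieb \cite{HL72}, and the inequality for even moments follows from Godsil's tree-like walks \cite{God81}. Counting walks says nothing about functions such as $|x-t|^3$.

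If $A=0$ and $W=0$, then $P(z)=z^{m-r}\chi(z^2)$, where $\chi$ is the \emph{mixed characteristic polynomial} of $A_1,\dots,A_m$, whose largest root is bounded in \cite{MSS15b}. Theorem \ref{main} gives, for instance,
\[
\sum_{x:\,\chi(x)=0}x^p\le\frac n2\int|x|^{2p}\,d\rho_X(x)\qquad\text{for every real }p\ge3/2.
\]

\subsection{Finite free convolution and $c$-convolution}

Theorem \ref{main} does not contain (A), since Haar rotations are not of the form \eqref{model}. Applied to complete bipartite graphs, however, it gives information on both conjectures.

\begin{thm}\label{asym}
There is an absolute constant $C$ with the following property. For any probability measures $\mu,\nu$ on $[-1,1]$, there is a positive measure $\lambda$ on $[-2,2]$, of mass $\Var(\mu)\Var(\nu)/12$, such that for all $f\in C^4([-2,2])$ and $c>0$,
\begin{equation}\label{asymB}
\Big|c^2\frac{d}{dc}\int f\,d(\mu\oplus_c\nu)+\int f^{(4)}\,d\lambda\Big|\le Cc^{-1/3}\|f^{(4)}\|_\infty .
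\end{equation}
If $\mu=\mu_p$ and $\nu=\mu_q$ for monic $p,q$ of degree $d$, then also
\begin{equation}\label{asymA}
\Big|d\Big(\int f\,d(\mu\boxplus\nu)-\int f\,d\mu_{p\boxplus_dq}\Big)-\int f^{(4)}\,d\lambda\Big|\le Cd^{-1/3}\|f^{(4)}\|_\infty .
\end{equation}
\end{thm}

No regularity is assumed of $\mu$ and $\nu$. In particular, the inequality in (A) holds as soon as
\[
\Var(\mu)\Var(\nu)\min f^{(4)}\ge12Cd^{-1/3}\max f^{(4)}\ge0,
\]
and the derivative in (B) has the predicted sign under the same condition with $c$ in place of $d$. The $1/d$ correction to the moments of a finite free convolution was computed in \cite{AGP23,APV25}. Theorem \ref{asym} supplies its sign and a uniform error bound.

In one case of (A) there is no error term.

\begin{thm}\label{rankone}
Conjecture \textup{(A)} holds for all $d$ and $p$ when $q(x)=x^{d-1}(x-y)$, $y\in\R$.
\end{thm}

\subsection{No measure on the plane}

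The proof in \cite{Hei26} produces a positive measure on $\R^2$, the convolution comparison measure, which handles all dilations $a\mu$, $b\nu$ at once. It is suggested there that finite free convolution may have one too. Let $p_a$ be $p$ with its roots multiplied by $a$. We are asking for a positive measure $\widetilde m$ such that
\begin{equation}\label{planar}
\int f^{(4)}(ax+by)\,d\widetilde m(x,y)=\frac1{a^2b^2}\Big(\int f\,d(a\mu_p\boxplus b\mu_q)-\int f\,d\mu_{p_a\boxplus_dq_b}\Big)
\end{equation}
for all polynomials $f$ and all $a,b\neq0$.

\begin{thm}\label{noplanar}
There is a symmetric three-point measure $\mu$ with rational weights such that no positive measure satisfies \eqref{planar} when $\mu_p=\mu_q=\mu$ and $d$ is large. For large $c$, the same is true with $\int f\,d(a\mu\oplus_cb\mu)-\int f\,d(a\mu\boxplus b\mu)$ in the parentheses.
\end{thm}

\subsection{Overview of the proof and the paper}

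We certify $\rho_1\prec_4\rho_2$ by writing the difference of the logarithmic potentials as a positive combination of products of four Cauchy transforms. The proof of Theorem \ref{main} has three steps.
\begin{enumerate}
\item We embed $P$ in a family of stable polynomials.
\item We show that second derivatives of their logarithms, in real directions, are positive combinations of products of two Cauchy transforms. This remains true after self-energies are substituted for the variables.
\item We gradually replace the exact couplings by self-consistent ones. If the two kinds of couplings are switched at the right relative speed, the derivative is a sum of terms from Step 2, each multiplied by the square of a Cauchy transform.
\end{enumerate}
The interpolation is modeled on Guerra's \cite{Gue03} for spin glasses, and is related to the one in \cite{BBvH23}. Step 2 is a form of the convexity of spectral functions of hyperbolic polynomials \cite{BGLS01}.

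Section \ref{prelim} collects the tools, and section \ref{secmain} proves Theorem \ref{main}. Theorems \ref{asym} and \ref{rankone} are proved in section \ref{secconv}, and Theorem \ref{noplanar} in section \ref{secplanar}. Section \ref{comments} describes what remains open.

\section{Preliminaries and some identities}\label{prelim}

\subsection{Cones of Cauchy transforms}

For a compactly supported probability measure $\rho$, put $L_\rho(z)=\int\log(z-x)\,d\rho(x)$ and $G_\rho=L_\rho'$. Identities between such functions are meant for large $z$. Let $\cS_k$ be the cone of functions $\int(z-t)^{-k}\,d\sigma(t)$, where $\sigma\ge0$ is finite and compactly supported.

\begin{lem}\label{cones}
\begin{enumerate}
\item[(a)] We have $\cS_j\cS_k\subset\cS_{j+k}$. If $u(\infty)=0$, then $u\in\cS_k$ if and only if $-u'\in\cS_{k+1}$.
\item[(b)] If functions in $\cS_k$ are analytic on a common set $|z|>K$ and converge there locally uniformly, their limit is in $\cS_k$.
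\item[(c)] Suppose $u$ is analytic near $\infty$, real for large real $z$, and $u(\infty)=0$. If $u$ is analytic with $\Im u\le0$ on the upper half-plane, then $u\in\cS_1$.
\item[(d)] If $L_{\rho_1}-L_{\rho_2}\in\cS_4$, then $\rho_1\prec_4\rho_2$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\theta$ with the $\mathrm{Beta}(j,k)$ distribution, the Hermite--Genocchi formula gives
\[
(z-s)^{-j}(z-t)^{-k}=\E\,(z-\theta s-(1-\theta)t)^{-j-k}.
\]
This proves the first claim in (a), and the second is clear. (Soong \cite{Soo26} uses the formula in the same way.) In (b), the growth of the moments forces the measures to live on $[-K,K]$, and their moments converge. Part (c) is Nevanlinna's representation.

For (d), write $L_{\rho_1}-L_{\rho_2}=6\int(z-t)^{-4}d\sigma(t)$ and expand at infinity. This gives $\int f\,d(\rho_2-\rho_1)=\int f^{(4)}d\sigma$ for polynomials $f$, and hence for $f\in C^4$.
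\end{proof}

By (b), $\cS_k$ is also closed under the integrals over a parameter that occur below.

\subsection{Hyperbolic polynomials}

We use the theorem of Helton and Vinnikov \cite{HV07}, in the form given in \cite{LPR05}.

\begin{thm}\label{hv}
Let $R(z,w)$ be a real polynomial of total degree $N$, in which $z^N$ has coefficient $1$. If $R(\cdot,w)$ is real-rooted for every real $w$, then $R(z,w)=\det(z-M+wB)$ for some real symmetric $N\times N$ matrices $M$ and $B$.
\end{thm}

If $x_k$ are the eigenvalues of $M$, and $B$ is written in the corresponding eigenbasis, it follows that
\begin{equation}\label{hessian}
-\partial_w^2\log R\big|_{w=0}=\sum_{k,l}\frac{B_{kl}^2}{(z-x_k)(z-x_l)}\in\cS_2 .
\end{equation}

\subsection{Free probability}

Let $\bar\mu$ denote the mean of $\mu$. We have
\[
H_\mu(w):=w-\frac1{G_\mu(w)}=\bar\mu+\int\frac{d\sigma_\mu(x)}{w-x},
\]
where $\sigma_\mu\ge0$ is compactly supported and has mass $\Var(\mu)$. The subordination functions \cite{Bia98,BB07} of $\mu\boxplus\nu$ lie in $z+\R-\cS_1$ and satisfy
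\[
\omega_1=z-H_\nu(\omega_2),\qquad\omega_2=z-H_\mu(\omega_1).
\]
With $F=\omega_1+\omega_2-z$, one has $G_{\mu\boxplus\nu}=G_\mu(\omega_1)=G_\nu(\omega_2)=1/F$. Integrating,
\begin{equation}\label{freepot}
L_{\mu\boxplus\nu}(z)=L_\mu(\omega_1)+L_\nu(\omega_2)-\log(\omega_1+\omega_2-z),
\end{equation}
and the right-hand side is stationary in $\omega_1$ and $\omega_2$. We set
\[
h_1=-H_\mu'(\omega_1)=\int\frac{d\sigma_\mu(x)}{(\omega_1-x)^2},\qquad h_2=-H_\nu'(\omega_2),\qquad\Psi=-\log(1-h_1h_2).
\]
By Lemma \ref{cones}, $h_1,h_2\in\cS_2$.

\subsection{The $c$-convolution}

Let $\mu,\nu$ be supported in $[-1,1]$, and let $c>0$. There are independent random variables $\xi,\eta\in[-1,1]$, the Dirichlet means \cite{CR90}, with $\E(z-\xi)^{-c}=e^{-cL_\mu(z)}$ and $\E(z-\eta)^{-c}=e^{-cL_\nu(z)}$. Mergny \cite{Mer26} proved that there is a probability measure $\mu\oplus_c\nu$ on $[-2,2]$ with
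\[
\E(z-\xi-\eta)^{-c}=e^{-cL_{\mu\oplus_c\nu}(z)}.
\]
Write $\phi_f(\hbar)=\int f\,d(\mu\oplus_{1/\hbar}\nu)$ for $\hbar>0$, and let $\|f\|$ be the supremum norm on $[-2,2]$.

\begin{lem}\label{rational}
Let $f$ be a polynomial of degree at most $n$. Then $\phi_f$ is a rational function, bounded by $\|f\|$ on $[0,\infty]$. Its poles are among the points $-1/j$, $j=1,2,\dots$, and the pole at $-1/j$ has order at most $n/(2j+2)$. If $\mu=\mu_p$ and $\nu=\mu_q$, with $p,q$ of degree $d\ge n$, then $\phi_f(-1/d)=\int f\,d\mu_{p\boxplus_dq}$.
\end{lem}

\begin{proof}
Write $e^{-cL_\mu(z)}=z^{-c}\sum_ia_i^\mu z^{-i}$. The $a_i^\mu$ are polynomials in $c$, and $\E\xi^i=i!\,a_i^\mu/(c)_i$, where $(c)_i$ is the rising factorial. Hence
\begin{equation}\label{coeff}
z^ce^{-cL_{\mu\oplus_c\nu}(z)}=\sum_{i,l\ge0}\frac{(c)_{i+l}}{(c)_i(c)_l}\,a_i^\mu a_l^\nu\,z^{-i-l}.
\end{equation}
For $i\le l$ the fraction equals $(c+l)_i/(c)_i$. Its poles are simple, and a pole at $c=-j$ requires $i+l\ge2j+2$. The $n$th moment of $\mu\oplus_c\nu$ is $n/c$ times the coefficient of $z^{-n}$ in the logarithm of \eqref{coeff}. This gives rationality and the orders of the poles. The bound holds for $0<\hbar<\infty$, so it also rules out poles at $0$ and $\infty$.

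At $c=-d$ and for $i+l\le d$, the fraction is $\frac{(d-i)!\,(d-l)!}{d!\,(d-i-l)!}$. These are the weights that define $p\boxplus_dq$ \cite{MSS22}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

\subsection{Step 1}

Introduce variables $t_1,\dots,t_m$ and $\tau_1,\dots,\tau_m$. For $s\in[0,1]$ and $J\subset\{1,\dots,m\}$, define
\[
Q_s^J(z,t,\tau)=\exp\Big(-s\sum_i\partial_{\tau_i}\partial_{t_i}-\frac{s^2}2\sum_{i,j}S_{ij}\partial_{\tau_i}\partial_{\tau_j}\Big)\Big[\prod_{j\in J}\tau_j\cdot\det\Big(z-A+\sum_{i=1}^mt_iA_i\Big)\Big].
\]
We write $Q_s$ when $J=\{1,\dots,m\}$, and $Q_s^{(i)}$ when only $i$ is omitted. Put
\[
D_i=\partial_{t_i}+s\sum_jS_{ij}\partial_{\tau_j}.
\]
Commuting $\tau_i$ past the exponential, and differentiating the exponential in $s$, we get
\begin{equation}\label{recursion}
Q_s^{J\cup\{i\}}=(\tau_i-sD_i)Q_s^J\quad(i\notin J),\qquad\qquad\partial_sQ_s=-\sum_i\partial_{\tau_i}D_iQ_s .
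\end{equation}
The powers $s$ and $s^2$ in the definition are chosen so that the same operator $D_i$ appears in both identities.

\begin{lem}\label{stable}
We have $P(z)=Q_1(z,0,z-b)$. Each $Q_s^J$ has no zeros on
\[
\Omega=\{\Im z>0,\ \Im t_i\ge0,\ \Im\tau_i>0\text{ for all }i\}.
\]
If $D$ is a non-negative combination of the partial derivatives, then $\Im D\log Q_s^J\le0$ on $\Omega$.
\end{lem}

\begin{proof}
In $z-X$, add $\sum t_iA_i$ to the first block and replace each $z-b_i$ by $\tau_i$. Let $M_J$ be the principal submatrix that keeps the first block and the indices in $J$. For $i\notin J$,
\[
\det M_{J\cup\{i\}}=\tau_i\det M_J-u^*\operatorname{adj}(M_J)u,\qquad u=\big(v_i,(W_{ji})_{j\in J}\big).
\]
The vector $u$ is independent of $M_J$, and its covariance is $A_i\oplus\diag(S_{ij})_{j\in J}$. So $\E\det M_J$ satisfies the first identity in \eqref{recursion} with $s=1$. It equals $Q_1^J$ for $J=\emptyset$, and hence for all $J$.

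Suppose $Q_s^J$ has no zeros on $\Omega$. Restrict it to the complex line through a point of $\Omega$ in the direction $D$. The resulting polynomial has no zeros in the closed upper half-plane, so $\Im D\log Q_s^J\le0$. Then $Q_s^{J\cup\{i\}}/Q_s^J=\tau_i-sD_i\log Q_s^J$ has positive imaginary part on $\Omega$. The induction starts at $J=\emptyset$, where we have the determinant of a matrix with positive definite imaginary part.
\end{proof}

In particular, $P$ is real-rooted. Note also that $Q_s^J$ has total degree $r+|J|$, and that
\begin{equation}\label{largez}
Q_s^J=z^{r+|J|}\big(1+O(1/z)\big)
\end{equation}
uniformly in $s$, as long as the $t_i$ and $\tau_i-z$ stay bounded.

\subsection{Step 2}

Call functions $t(z),\tau(z)$ \emph{admissible} if $t_i\in\R-\cS_1$ and $\tau_i\in z+\R-\cS_1$ for all $i$. In that case $(z,t(z),\tau(z))\in\Omega$ whenever $\Im z>0$.

\begin{prop}\label{convex}
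Let $t(z),\tau(z)$ be admissible, and let $D$ be a real linear combination of the $\partial_{t_i}$ and $\partial_{\tau_i}$. Evaluated at $(z,t(z),\tau(z))$, we have
\[
-D^2\log Q_s^J\in\cS_2 .
\]
If the coefficients of $D$ are non-negative, then also $D\log Q_s^J\in\cS_1$.
\end{prop}

\begin{proof}
The second claim follows from Lemma \ref{stable}, \eqref{largez} and Lemma \ref{cones}(c).

For the first, assume that the measures defining $t$ and $\tau$ are finitely supported. Let $(e,e')$ be the coefficient vector of $D$. Choose a real-rooted monic polynomial $\Pi$ that clears the denominators, so that
\[
R(z,w)=\Pi(z)\,Q_s^J\big(z,\,t(z)+we,\,\tau(z)+we'\big)
\]
is a real polynomial. Its total degree is $N=\deg\Pi+r+|J|$, and $z^N$ has coefficient $1$ by \eqref{largez}. For real $w$, Lemma \ref{stable} shows that $R(\cdot,w)$ has no zeros in the upper half-plane, so it is real-rooted. Since $\Pi$ does not depend on $w$, the claim is \eqref{hessian}.

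In general, approximate the measures by finitely supported ones with the same masses, in a fixed interval. By \eqref{largez}, the resulting functions are analytic and converge outside a fixed disc, so Lemma \ref{cones}(b) applies.
\end{proof}

\subsection{Step 3}

Given $g=(g_i)$ and $\gamma=(\gamma_i)$, set
\begin{equation}\label{fields}
t_i=-(1-s)g_i,\qquad\tau_i=z-b_i-(1-s)\gamma_i-(1-s^2)\sum_jS_{ij}g_j .
\end{equation}
We choose $g$ and $\gamma$ to solve
\begin{equation}\label{fixed}
g_i=\partial_{\tau_i}\log Q_s(z,t,\tau),\qquad\gamma_i=\partial_{t_i}\log Q_s(z,t,\tau).
\end{equation}
By \eqref{largez}, the right-hand sides are $O(1/z)$ on bounded sets of $(g,\gamma)$. They therefore define a contraction of the unit polydisc for $|z|>K$, with $K$ independent of $s$. The fixed point is analytic in $z$ and smooth in $s$.

Start the iteration at $g=\gamma=0$. If the components of one iterate lie in $\cS_1$, then \eqref{fields} is admissible, and Proposition \ref{convex} puts the components of the next iterate in $\cS_1$. By Lemma \ref{cones}(b), the solution has $g_i,\gamma_i\in\cS_1$, and \eqref{fields} is admissible for it.

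Now define
\[
\Phi_s(z)=\log Q_s(z,t,\tau)+(1-s)\sum_ig_i\gamma_i+\frac{1-s^2}2\sum_{i,j}S_{ij}g_ig_j .
\]
By \eqref{fixed}, this expression is stationary in $g$ and $\gamma$. We may thus hold them fixed when differentiating in $z$ or $s$.

At $s=1$ we have $\Phi_1=\log P=nL_{\mu_P}$. At $s=0$, the polynomial $Q_0$ is the product $\prod\tau_i\cdot\det(z-A+\sum t_iA_i)$. So $\gamma_i=\tr(A_i\mathbf G)$, and \eqref{fixed} becomes \eqref{dyson}. Moreover $\Phi_0'=\tr\mathbf G+\sum g_i$ and $\Phi_0=n\log z+o(1)$. Hence $\Phi_0=nL_{\rho_X}$.

\begin{prop}\label{derivative}
At the point \eqref{fields},
\[
\partial_s\Phi_s=s\sum_{i=1}^mg_i^2\,\big(-D_i^2\log Q_s^{(i)}\big)\in\cS_4 .
\]
\end{prop}

\begin{proof}
With $g$ and $\gamma$ fixed, $\partial_st_i=g_i$ and $\partial_s\tau_i=\gamma_i+2s\sum_jS_{ij}g_j$. Using \eqref{fixed} and collecting terms,
\[
\partial_s\Phi_s=\frac{\partial_sQ_s}{Q_s}+\sum_ig_i\Big(\gamma_i+s\sum_jS_{ij}g_j\Big)=\frac{\partial_sQ_s}{Q_s}+\sum_i(\partial_{\tau_i}\log Q_s)(D_i\log Q_s).
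\]
By the second identity in \eqref{recursion}, this equals $-\sum_iD_i\partial_{\tau_i}\log Q_s$. By the first,
\[
\partial_{\tau_i}\log Q_s=\frac1{\tau_i-sD_i\log Q_s^{(i)}}
\]
as functions of $(z,t,\tau)$. Since $S_{ii}=0$, we have $D_i\tau_i=0$, and therefore
\[
-D_i\partial_{\tau_i}\log Q_s=-s\,g_i^2\,D_i^2\log Q_s^{(i)}.
\]
Here $g_i\in\cS_1$, and $-D_i^2\log Q_s^{(i)}\in\cS_2$ by Proposition \ref{convex}. Lemma \ref{cones}(a) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Integrating Proposition \ref{derivative} over $s\in[0,1]$ gives $L_{\mu_P}-L_{\rho_X}\in\cS_4$. Lemma \ref{cones}(d) then gives \eqref{mainineq}.

For the converse, take $r=0$, $m=2$, $b_1=b_2=x$ and $S_{12}=\varepsilon^2$. The roots of $P$ are $x\pm\varepsilon$, and $\rho_X$ is the semicircle law with mean $x$ and variance $\varepsilon^2$. The right side of \eqref{mainineq} minus the left is $\varepsilon^4f^{(4)}(x)/24+o(\varepsilon^4)$.
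\end{proof}

When $r=0$, Proposition \ref{derivative} gives $\partial_s\Phi_s=s^3\sum_{i,j}S_{ij}^2z^{-4}+O(z^{-5})$. Thus
\begin{equation}\label{mass}
\log P-\Phi_0=\int\frac{d\sigma(t)}{(z-t)^4},\qquad\sigma\ge0,\qquad\sigma(\R)=\frac14\sum_{i,j}S_{ij}^2 .
\end{equation}

\section{Proofs of Theorems \ref{asym} and \ref{rankone}}\label{secconv}

\subsection{Step 1}

We first transfer the positivity to free convolution.

\begin{prop}\label{suscept}
For $i=1,2$, we have $h_i/(1-h_1h_2)\in\cS_2$. Moreover, $\Psi\in\cS_4$.
\end{prop}

\begin{proof}
Take $r=0$, and let $S_{ij}=1/N$ on the edges of a complete bipartite graph. Its sides have $\lfloor N\Var\mu\rfloor$ and $\lfloor N\Var\nu\rfloor$ vertices. Give the left vertices the weights $x_i+\bar\nu-w$, where $\frac1N\sum\delta_{x_i}\to\sigma_\mu$ and $w$ is a parameter. Give the right vertices the weights $y_j+\bar\mu$, where $\frac1N\sum\delta_{y_j}\to\sigma_\nu$. Keep the $x_i$ and $y_j$ in a fixed interval.

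The row sums of $S$ are bounded by some $\Delta$ independent of $N$. By induction in \eqref{recursion}, $|Q_1^J/Q_1^{J\cup\{i\}}|\le1$ as long as all $|\tau_i|\ge\Delta+1$. The same bound holds for the iterates that solve \eqref{dyson}. So there is a $K$, independent of $N$, such that $\frac1N(\log P-\Phi_0)$ is analytic and uniformly bounded for $|z|>K$ and complex $|w|<1$. For real $w$ it tends to zero by \eqref{mass}, because $\sum S_{ij}^2$ is bounded. By Vitali's theorem its $w$-derivatives tend to zero as well.

By stationarity, $\partial_w\Phi_0$ is the sum of the $g_i$ over the left side. Equation \eqref{dyson} then shows that $\frac1N\partial_w\Phi_0\to H_\mu(\omega_1)-\bar\mu$, where now
\[
\omega_1=z+w-H_\nu(\omega_2),\qquad\omega_2=z-H_\mu(\omega_1).
\]
At $w=0$ these equations give $\partial_w\omega_1=1/(1-h_1h_2)$. Hence
\[
-\frac1N\partial_w^2\log P\Big|_{w=0}\longrightarrow\frac{h_1}{1-h_1h_2}.
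\]
The left side is in $\cS_2$ by Proposition \ref{convex}, so the limit is too. The case $i=2$ is symmetric. Finally, with primes denoting $z$-derivatives,
\[
-\Psi'=(-h_1')\frac{h_2}{1-h_1h_2}+(-h_2')\frac{h_1}{1-h_1h_2}\in\cS_5 .\qedhere
\]
\end{proof}

We define the positive measure $\lambda$ by $\Psi(z)=12\int(z-t)^{-4}d\lambda(t)$. Since $\Psi\sim\Var(\mu)\Var(\nu)z^{-4}$, its mass is as stated in Theorem \ref{asym}.

\begin{proof}[Proof of Theorem \ref{rankone}]
Let $\mu=\mu_p$, $\nu_\varepsilon=(1-\varepsilon)\delta_0+\varepsilon\delta_y$ and $\ell(\varepsilon)=L_{\mu\boxplus\nu_\varepsilon}(z)$. By stationarity in \eqref{freepot}, $\ell'(\varepsilon)=\log(1-y/\omega_2)$. At $\varepsilon=0$ we have $\omega_2=1/G_\mu$. Since $p\boxplus_dq=p-\frac ydp'$, this shows that
\[
L_{\mu_{p\boxplus_dq}}=\ell(0)+\frac1d\,\ell'(0).
\]
Next, $H_{\nu_\varepsilon}(w)=\varepsilon yw/(w-(1-\varepsilon)y)$. Differentiating the subordination equations gives
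\[
\partial_\varepsilon\omega_2=-\frac{h_1}{1-h_1h_2}\cdot\frac{y\,\omega_2(\omega_2-y)}{(\omega_2-(1-\varepsilon)y)^2}.
\]
Therefore
\[
-\ell''(\varepsilon)=\frac{y^2}{(\omega_2-(1-\varepsilon)y)^2}\cdot\frac{h_1}{1-h_1h_2},
\]
which is in $\cS_4$ by Proposition \ref{suscept}. By Taylor's formula, $\ell(0)+\frac1d\ell'(0)-\ell(\frac1d)\in\cS_4$. As $\nu_{1/d}=\mu_q$, Lemma \ref{cones}(d) applies.
\end{proof}

\subsection{Step 2}

\begin{prop}\label{firstorder}
For every polynomial $f$, we have $\phi_f(0)=\int f\,d(\mu\boxplus\nu)$ and $\phi_f'(0)=\int f^{(4)}d\lambda$.
\end{prop}

\begin{proof}
Let $z$ be large and real, and put
\[
U(x)=\frac{x-H_\mu(\omega_1)}{\omega_1-x}=\frac F{\omega_1-x}-1,\qquad U^\circ(y)=\frac F{\omega_2-y}-1 .
\]
Then $\int U\,d\mu=0$ and $\int U^2d\mu=h_1$, and likewise for $U^\circ$, $\nu$ and $h_2$. Direct multiplication gives
\begin{equation}\label{factor}
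F\cdot(z-x-y)=(\omega_1-x)(\omega_2-y)\big(1-U(x)U^\circ(y)\big).
\end{equation}
The function $(\omega_1-x)(1-sU(x))$ is affine in $x$. For small $s$, the defining property of $\xi$ therefore yields
\[
\E\big[(\omega_1-\xi)^{-c}(1-sU(\xi))^{-c}\big]=e^{-cL_\mu(\omega_1)}\sum_k\alpha_ks^k,\qquad\sum_k\alpha_ks^k:=\exp\Big(c\sum_{j\ge2}\frac{s^j}j\int U^jd\mu\Big).
\]
So $\E[(\omega_1-\xi)^{-c}U(\xi)^k]=e^{-cL_\mu(\omega_1)}k!\,\alpha_k/(c)_k$. Define $\alpha_k^\circ$ in the same way from $\nu$. Raise \eqref{factor} to the power $-c$, expand the last factor, take expectations, and use \eqref{freepot}. The result is
\[
c\,(L_{\mu\boxplus\nu}-L_{\mu\oplus_c\nu})=\log\sum_k\frac{k!}{(c)_k}\alpha_k\alpha_k^\circ .
\]
The $k$th term is $O(z^{-2k})$, so each coefficient of the expansion in $1/z$ involves only finitely many terms. As a polynomial in $c$, $\alpha_k$ has degree at most $k/2$, and $\alpha_{2j}=(ch_1/2)^j/j!+O(c^{j-1})$. As $c\to\infty$, the sum thus tends coefficientwise to
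\[
\sum_j\binom{2j}j\Big(\frac{h_1h_2}4\Big)^j=(1-h_1h_2)^{-1/2}.
\]
Hence $c(L_{\mu\boxplus\nu}-L_{\mu\oplus_c\nu})\to\Psi/2=6\int(z-t)^{-4}d\lambda(t)$ coefficientwise, which is the claim.
\end{proof}

\subsection{Step 3}

To control the remainder we adapt the polynomial method of Chen, Garza-Vargas, Tropp and van Handel \cite{CGTvH}. The maximum principle takes the place of Markov's inequality.

\begin{lem}\label{markov}
Let $f$ be a polynomial of degree at most $n$. If the distance from $\hbar$ to $[0,\infty)$ is at most $1/(8n^3)$, then $|\phi_f'(\hbar)|\le Cn^3\|f\|$ and $|\phi_f''(\hbar)|\le Cn^6\|f\|$.
\end{lem}

\begin{proof}
Write $\hbar=-w^2$ with $\Re w\ge0$, and put $k_j=\lfloor n/(2j+2)\rfloor$. By Lemma \ref{rational}, the function
\[
\phi_f(-w^2)\prod_{1\le j\le n/2}\Big(\frac{1-\sqrt j\,w}{1+\sqrt j\,w}\Big)^{k_j}
\]
is analytic in the closed right half-plane and at infinity. It is bounded by $\|f\|$ on the imaginary axis, and hence in the half-plane.

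If $\hbar$ is within $1/(4n^3)$ of $[0,\infty)$, then $\Re w\le1/(2n^{3/2})$. For $0\le\Re\zeta\le1/2$ we have $|1+\zeta|/|1-\zeta|\le e^{3\Re\zeta}$, and $\sum k_j\sqrt j\le n^{3/2}$. So $|\phi_f(\hbar)|\le e^{3/2}\|f\|$. Now apply Cauchy's estimates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asym}]
By Proposition \ref{firstorder} and Lemma \ref{markov}, the moments $\int(t/2)^{2k}d\lambda$ grow at most polynomially in $k$. So $\lambda$ is supported in $[-2,2]$.

Let $f$ be a polynomial with $\|f^{(4)}\|\le1$. Jackson's theorem gives polynomials of each degree $n\ge3$ within $Cn^{-4}$ of $f$. Taking dyadic differences, we write $f$ as a cubic plus a finite sum $\sum_{l\ge2}f_l$, with $\deg f_l\le2^l$ and $\|f_l\|\le C2^{-4l}$. The cubic contributes nothing, since all the convolutions involved have the same first three moments.

For $\hbar>0$, Lemma \ref{markov} gives
\[
|\phi_f'(\hbar)-\phi_f'(0)|\le C\sum_l\min(\hbar\,2^{2l},\,2^{-l})\le C\hbar^{1/3}.
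\]
Since $c^2\frac d{dc}=-\frac d{d\hbar}$, this is \eqref{asymB} for polynomials.

For \eqref{asymA}, recall that $\mu_{p\boxplus_dq}$ is a probability measure on $[-2,2]$ \cite{MSS22}. Put
\[
\mathcal R(f)=\int f\,d\mu_{p\boxplus_dq}-\phi_f(0)+\frac1d\,\phi_f'(0).
\]
If $2^l\le d^{1/3}/2$, then Lemmas \ref{rational} and \ref{markov} and Taylor's formula give $|\mathcal R(f_l)|\le Cd^{-2}2^{2l}$. For the other $l$ we use
\[
|\mathcal R(f_l)|\le2\|f_l\|+\frac1d\,|\phi_{f_l}'(0)|\le C2^{-4l}+Cd^{-1}2^{-l}.
\]
Summing over $l$ gives $|\mathcal R(f)|\le Cd^{-4/3}$, which is \eqref{asymA} for polynomials.

The decomposition also shows that $\sup_{\hbar\ge0}|\phi_f'(\hbar)|\le C\|f^{(4)}\|$. Since polynomials are dense in $C^4([-2,2])$, the function $\phi_f$ is continuously differentiable for every $f\in C^4$, and both estimates extend to such $f$.
\end{proof}

\section{Proof of Theorem \ref{noplanar}}\label{secplanar}

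For rational $\varepsilon>0$, let $\mu$ have mass $1/(1+\varepsilon)$ at $0$, with the rest split evenly between $\pm\sqrt{1+\varepsilon}$. Then
\[
H_{a\mu}=\varepsilon\alpha,\qquad H_{b\mu}=\varepsilon\beta,\qquad\text{where}\quad\alpha(z)=\frac{a^2z}{z^2-a^2},\quad\beta(z)=\frac{b^2z}{z^2-b^2}.
\]
Let $\Psi$ belong to the pair $(a\mu,b\mu)$. Define a linear functional $\Lambda$ on polynomials in $(x,y)$ by expanding both sides of
\[
\frac{\Psi}{a^2b^2}=12\,\Lambda\big((z-ax-by)^{-4}\big).
\]
Lemma \ref{rational} and Proposition \ref{firstorder} apply to any compactly supported pair, after scaling. They show that if the measures $\widetilde m$ in Theorem \ref{noplanar} existed along a sequence of $d$ or $c$ tending to infinity, the moments of $d\,\widetilde m$, or of $c\,\widetilde m$, would converge to those of $\Lambda$. It is therefore enough to find $\varepsilon$ and a polynomial $\Pi\ge0$ with $\Lambda(\Pi)<0$.

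Iterating the subordination equations gives
\[
\omega_1=z-\varepsilon\beta+\varepsilon^2\alpha\beta'+\cdots,\qquad\omega_2=z-\varepsilon\alpha+\varepsilon^2\alpha'\beta+\cdots.
\]
The part of $\Psi$ that is linear in $\beta$ is $\varepsilon^2\alpha'(z)\,\beta'(z-\varepsilon\alpha)$, and symmetrically. Collecting terms,
\begin{equation}\label{expansion}
\begin{aligned}
\Psi={}&\varepsilon^2\alpha'\beta'-\frac{\varepsilon^3}2\big((\alpha^2)'\beta''+\alpha''(\beta^2)'\big)\\
&+\varepsilon^4\Big(\frac{(\alpha^3)'\beta'''+\alpha'''(\beta^3)'}6+\frac{(\alpha^2)''(\beta^2)''}4-\frac{\alpha'^2\beta'^2}2\Big)+O(\varepsilon^5).
\end{aligned}
\end{equation}
Each product here has the form
\[
a^2b^2\sum_{i,j\ge0\text{ even}}T(i)\,T^\circ(j)\,a^ib^jz^{-i-j-4},
\]
with polynomials $T,T^\circ$ of degree at most $3$. For the factor $(\alpha^n)^{(k)}$ the polynomial is
\[
(-1)^k\binom{i/2}{n-1}(i+2-n)(i+3-n)\cdots(i+1+k-n),
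\]
and for $\alpha'^2$ it is $i(i^2+2)/12$.

The function $\kappa=(1-|x|-|y|)_+$ has even moments $4\,i!\,j!/(i+j+3)!$. The operator $\vartheta_xu=-\partial_x(xu)$ multiplies the $i$th moment in $x$ by $i$. So each product contributes to $\Lambda$ the distribution $\frac18T(\vartheta_x)T^\circ(\vartheta_y)\kappa$. This distribution is supported in the square $|x|+|y|\le1$ and has order at most $6$. Since $\vartheta_x1=-1$ and $\vartheta_x|x|=-2|x|$, in the interior of the square it equals
\begin{equation}\label{interior}
\tfrac18\big(T(-1)T^\circ(-1)-T(-2)T^\circ(-1)|x|-T(-1)T^\circ(-2)|y|\big).
\end{equation}

The polynomials of $\alpha'$ and $(\alpha^2)''$ vanish at $-1$. Those of $\alpha''$ and $\alpha'''$ vanish at both $-1$ and $-2$. Hence \eqref{interior} is zero for every product in \eqref{expansion} except the last. For the last, $T=T^\circ$, with $T(-1)=-1/4$ and $T(-2)=-1$.

Take $\Pi=\pi^2\prod_{\pm,\pm}(1\pm x\pm y)^8$, where $\pi$ is a real polynomial. It vanishes to order $8$ on the boundary of the square, so only the interior contributes, and
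\[
\Lambda(\Pi)=-\frac{\varepsilon^4}{256}\iint_{|x|+|y|<1}(1-4|x|-4|y|)\,\Pi(x,y)\,dx\,dy+O(\varepsilon^5).
\]
Choose $\pi$ uniformly close on the square to a bump function supported in $|x|+|y|<1/4$. Then the integral is positive, and $\Lambda(\Pi)<0$ for small $\varepsilon$. \qed

\section{Comments and questions}\label{comments}

Conjectures (A) and (B) remain open. Each asserts that a certain signed measure on the line, the one that acts on $f^{(4)}$, is positive. Theorem \ref{asym} bounds the negative part of the suitably scaled measure by $Cd^{-1/3}$ or $Cc^{-1/3}$, but does not show that it vanishes. Theorem \ref{noplanar} shows that the missing step cannot come from a positive measure on the plane, as it did in \cite{Hei26}.

The proof of Theorem \ref{main} depends on the same real direction $D_i$ occurring twice in \eqref{recursion}. We have not found an interpolation with this property for Haar rotations. A natural next case of (A) is that of a polynomial $q$ with two distinct roots of arbitrary multiplicities.

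\end{document}
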